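\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Exact Minimax Risk in High Dimensional Additive Models: A Sharp Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax risk, including its leading constant, in a high dimensional additive model whose component norms lie in an $\ell_q$ ball, $0<q<1$. For weakly dependent covariates the risk is asymptotic to the maximum, rather than the sum, of a Donoho--Johnstone term and a Pinsker term. This locates the transition between the sparse and smooth regimes exactly. For arbitrarily dependent covariates the same rate remains attainable, and inside the sparse regime so does the same constant. In particular, the restricted eigenvalue and bounded eigenfunction conditions can both be removed from the upper bound of Yuan and Zhou.
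\end{abstract}

\section{Introduction}

Sparse additive models allow nonlinear effects in regression problems with far more covariates than observations. Their rates of estimation have been studied by Meier, van de Geer and B\"uhlmann (2009), Koltchinskii and Yuan (2010), Raskutti, Wainwright and Yu (2012), and many others. Such rates combine the cost of finding the relevant covariates with the cost of estimating a smooth function. A rate cannot tell how these two costs interact, or how much dependence among the covariates adds to them. We address both questions under approximate sparsity.

We observe $n$ independent copies $(X_i,Y_i)$ of
\[
Y=f(X)+\varepsilon,\qquad X=(X^{(1)},\dots,X^{(d)})\sim\Pi,
\]
where $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$. Let $(\cH,\|\cdot\|_K)$ be a reproducing kernel Hilbert space (RKHS) on a compact set $\cX\subset\RR$. For fixed $0<q<1$ and $R>0$, the regression function belongs to
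\[
\cB_R=\Big\{x\mapsto\sum_{j=1}^df_j(x_j):\ \sum_{j=1}^d\|f_j\|_K^q\le R\Big\}.
\]
Write $\|\cdot\|_\Pi$ and $\|\cdot\|_n$ for the population and empirical $L_2$ norms. The minimax risk is
\[
\cR_n=\inf_{\tilde f}\sup_{f\in\cB_R}\EE\|\tilde f-f\|_\Pi^2 .
\]

When the eigenvalues of the kernel decay like $k^{-2\alpha}$, $\alpha>1/2$, Yuan and Zhou (2016) obtained the optimal rate $(\log d/n)^{1-q/2}+n^{-2\alpha/(2\alpha+1)}$. They assumed uniformly bounded eigenfunctions and the restricted eigenvalue condition
\begin{equation}\label{eq:RE}
\eta^{-1}\Big\|\sum_jg_j\Big\|_\Pi^2\le\sum_j\|g_j\|_\Pi^2\le\eta\Big\|\sum_jg_j\Big\|_\Pi^2 .
\end{equation}
Their upper and lower bounds differ by an unspecified factor that depends on $\eta$.

We work in the interior of their range of dimensions:
\begin{equation}\label{eq:range}
L:=\log(d/n^{q/2})\to\infty,\qquad (\log d)/n\to0 .
\end{equation}
To describe the result, suppose that the covariates have a common marginal law, under which the eigenvalues satisfy $k^{2\alpha}\lambda_k\to\Lambda\in(0,\infty)$. Let $\kappa^2$ be the largest variance of a function in the unit ball of $\cH$. Put
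\begin{equation}\label{eq:SP}
S_n=R\kappa^q\Big(\frac{2\sigma^2L}{n}\Big)^{1-\frac q2},\qquad
P_n=\big\{(2\alpha+1)\Lambda R^{2/q}\big\}^{\frac1{2\alpha+1}}\Big(\frac{\alpha\sigma^2}{(\alpha+1)n}\Big)^{\frac{2\alpha}{2\alpha+1}}.
\end{equation}
Under two weak dependence conditions, both implied by pairwise independence, we prove that
\begin{equation}\label{eq:main}
\cR_n=(1+o(1))\max\{S_n,P_n\}.
\end{equation}

The formula also holds when the two terms are comparable. The worst case then spends the whole budget $R$ either on many barely detectable components or on a single large one, and mixing the two is no harder. Let
\[
p=\frac2{2\alpha+1}\in(0,1).
\]
If $q\ge p$, the sparse term $S_n$ always dominates. If $q<p$, the transition takes place at
\[
\log d\sim\frac n{2\sigma^2}\Big(\frac{P_n}{R\kappa^q}\Big)^{2/(2-q)},
\]
which is an explicit multiple of $n^{(p-q)/(2-q)}$. Up to this point the risk is, to first order, that of a univariate regression.

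Much of this survives when nothing is assumed about the dependence. For every joint law with the given marginals we show that
\begin{equation}\label{eq:free}
\cR_n\le(1+o(1))\max\{S_n,C_*P_n\},
\end{equation}
where $C_*$ depends only on the eigenvalues. Thus independent covariates are asymptotically least favorable as soon as $S_n\ge C_*P_n$. An example shows that this can fail in the smooth regime. We also show that the least squares estimator of Yuan and Zhou attains their rate without \eqref{eq:RE} and without bounded eigenfunctions.

The constants in $P_n$ and $S_n$ are those found in the Gaussian sequence model by Pinsker (1980) and Donoho and Johnstone (1994). In additive models, exact constants were obtained by Horowitz, Klemel\"a and Mammen (2006) for fixed $d$, and by Gregory, Mammen and Wahl (2021) for one designated component of a sparse model. For exactly sparse linear regression with isotropic Gaussian design, see Su and Cand\`es (2016) and Guo, Ghosh, Weng and Maleki (2024).

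Rates free of restricted eigenvalue conditions are known for $\ell_q$ hulls of finite dictionaries (Wang, Paterlini, Gao and Yang, 2014) and for exactly sparse additive models (Suzuki, 2012). Tan and Zhang (2019) treat larger approximately sparse classes, with rates that are in general slower, and use a compatibility condition when $q<1$. Ferrere, Gamboa and Loubes (2026) study dependent designs without sparsity. To our knowledge neither \eqref{eq:main}, even for independent covariates, nor \eqref{eq:free} has appeared before.

Section 2 sets up notation and the complexity bounds that we need. The theorems are stated in Section 3 and proved in Section 4. The appendices contain the proofs of the lemmas and the example.

\section{Reproducing Kernel Hilbert Spaces}

\subsection{Kernel and RKHS}

The kernel $K$ is fixed and continuous, with $K(x,x)\le1$. Hence $\|h\|_\infty\le\|h\|_K$, and the unit ball $\BB$ of $\cH$ is compact in the supremum norm. The dimension $d$ and the law $\Pi$ may change with $n$, and \eqref{eq:range} is assumed throughout.

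Let $\lambda_{j1}\ge\lambda_{j2}\ge\cdots$ be the eigenvalues of $K$ in $L_2(\Pi_j)$, where $\Pi_j$ is the $j$th marginal. Let $\varphi_{jk}$ be orthonormal eigenfunctions for the positive ones. The positive $\lambda_{jk}$ are also eigenvalues of the operator $\EE[K(X^{(j)},\cdot)\otimes K(X^{(j)},\cdot)]$ on $\cH$, with unit eigenvectors $\lambda_{jk}^{1/2}\varphi_{jk}$. Put $\kappa_j^2=\max_{h\in\BB}\Var h(X^{(j)})$.

To allow unequal marginals, fix a number $\kappa>0$ and a positive sequence $(\lambda_k)$ with $k^{2\alpha}\lambda_k\to\Lambda\in(0,\infty)$. Define $S_n$ and $P_n$ by \eqref{eq:SP}, and let $\rho_n=\max\{S_n,P_n\}$. The upper bounds assume
\begin{equation}\label{eq:marg}
\lambda_{jk}\le\lambda_k\quad\text{and}\quad\kappa_j\le\kappa\qquad\text{for all }j,k.
\end{equation}

Write $\nu=\sigma/\sqrt n$. Let $E_j:\cH\to\RR^n$ be the map $E_jh=n^{-1/2}(h(X_i^{(j)}))_{i\le n}$, and let $\bar E_j$ be $E_j$ followed by the projection orthogonal to the constant vectors. Define $C_{jl}$ by $\langle h,C_{jl}g\rangle_K=\operatorname{Cov}(h(X^{(j)}),g(X^{(l)}))$. Its empirical version is $E_j^*\bar E_l$. For a class $\cG$ of functions on $\cX^d$, put
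\[
[\cG]_\sigma=\{(g(X_i)/\sigma)_{i\le n}:g\in\cG\}\subset\RR^n .
\]

\subsection{Complexity of RKHS}

Let $Z\sim N(0,I_n)$ be independent of the design. For a nonempty compact $T\subset\RR^n$ define
\[
w(T)=\EE\sup_{t\in T}\langle Z,t\rangle,\qquad
\Omega(T)=\sup_{t\in T}\big\{\langle Z,t\rangle-|t|^2/2\big\},
\]
\[
\mm(T)=\sup\EE\big|\theta-\EE[\theta\mid\theta+Z]\big|^2 .
\]
The last supremum is over all laws of a random vector $\theta\in T$ independent of $Z$. Our main tool is a functional that combines entropy with Gaussian width:
\[
\Gamma(T)=\inf\Big\{\log\sum_ae^{w(U_a)/2}:\ \{U_a\}\text{ is a finite cover of $T$ by nonempty compact sets}\Big\}.
\]

\begin{lemma}\label{le:gauss}
(i) $\Gamma$ is monotone, $\Gamma\le w/2$, $\Gamma(T+T')\le\Gamma(T)+\Gamma(T')$, and $e^\Gamma$ is subadditive under unions. If $\|A\|\le1$, then $\Gamma(x+AT)\le\Gamma(T)$.

(ii) $\mm(T)\le2\Gamma(T)$.

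(iii) $\EE\Omega(T)\le\log\EE e^{\Omega(T)}\le2\Gamma(T)$.
\end{lemma}

Part (ii) bounds risk by mutual information, in the spirit of Yang and Barron (1999). A related comparison of Gaussian width with integrated Bayes risk is used by Zadik (2026). Part (iii) rests on an inequality of Vitale (1996), whose connection with universal coding is developed by Mourtada (2023).

Let $c_0=2\sup_{k\ge1}k^{2\alpha-1}\sum_{i>k}\lambda_i$. For $\omega>0$, call a linear map $F:\cH\to\RR^n$ \emph{$\omega$-regular} if its squared singular values $a_1\ge a_2\ge\cdots$ satisfy
\[
\sum_ia_i\le1,\qquad\sum_{i>k}a_i\le c_0k^{1-2\alpha}+\omega\quad(k\ge1).
\]
This property is preserved when $F$ is followed by an orthogonal projection.

\begin{lemma}\label{le:event}
Assume \eqref{eq:marg}. Let $\beta>0$ and $\omega=C(\beta+1)\log(dn)/n$, where $C$ is a large numerical constant. There is an event $\cE$, depending only on the design, with $\PP(\cE^c)\le(dn)^{-\beta-2}$, on which every $E_j$ is $\omega$-regular and
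\[
\max_{j,l}\|E_j^*\bar E_l-C_{jl}\|_\HS\le\sqrt\omega .
\]
\end{lemma}

The next lemma is deterministic. It places no restriction on the relative position of the ranges of the maps.

\begin{lemma}\label{le:lq}
Let $F_1,\dots,F_d$ be $\omega$-regular. The following hold with $C$ depending only on $\alpha$ and $c_0$.

(i) $\Gamma(xF_j\BB)\le C(1+x^p+x\sqrt\omega)$ for all $x>0$.

(ii) Suppose that $\limsup_n\max_j\|F_j\|\le\varkappa$ for a fixed $\varkappa>0$, and let
\[
T(u,b)=\Big\{\nu^{-1}\sum_jF_jh_j:\ \sum_j\|h_j\|_K^q\le u,\ \max_j\|h_j\|_K\le b\Big\}.
\]
Then, uniformly in $u\in[0,1]$ and $b\in(0,1]$,
\[
2\nu^2\Gamma(T(u,b))\le(u+o(1))\varkappa^q(2\nu^2L)^{1-q/2}+C\mathbf 1_{\{q<p\}}b^{p-q}\nu^{2-p}+C\nu\sqrt\omega .
\]
\end{lemma}

To pass from the empirical to the population norm we use offset symmetrization, as in Liang, Rakhlin and Sridharan (2015).

\begin{lemma}\label{le:norm}
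Let $\cG$ be a compact class of continuous functions that contains $0$ and is uniformly bounded by $v$. Let $0<\delta\le1$, $\sigma'=4v/\delta$ and $\Xi=\sup_{g\in\cG}\{\|g\|_\Pi^2-(1+\delta)\|g\|_n^2\}$. For every convex nondecreasing $\Psi\ge0$,
\[
\EE\Psi\Big(\frac{n\Xi}{2\delta\sigma'^2}\Big)\le\EE\Psi\big(\Omega([\cG]_{\sigma'})\big).
\]
\end{lemma}

\section{Main Results}

Two conditions on the dependence are used for the exact constant. The first is that, for some fixed $\eta$,
\begin{equation}\tag{A}
\Var\Big(\sum_jg_j(X^{(j)})\Big)\le\eta\sum_j\|g_j\|_K^2\qquad\text{for all }g_1,\dots,g_d\in\cH .
\end{equation}
This is a weakened form of the first inequality in \eqref{eq:RE}. The second inequality there is never needed. Our other condition involves only pairs of covariates:
\begin{equation}\tag{B}
\chi_n:=\max_{j\ne l}\sum_{a,b}\big\{\EE\,\varphi_{ja}(X^{(j)})\varphi_{lb}(X^{(l)})\big\}^2=o\big(n^{1/(2\alpha+1)}\big).
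\end{equation}
If each pair has a density $\pi_{jl}$ with respect to $\Pi_j\otimes\Pi_l$, Bessel's inequality gives $\chi_n\le\max_{j\neq l}\int\pi_{jl}^2\,d\Pi_j\,d\Pi_l$. For pairwise independent covariates, (A) holds with $\eta=1$, and $\chi_n\le1$.

We begin with the lower bounds.

\begin{theorem}\label{th:lower}
(a) If $\lambda_{1k}\ge\lambda_k$ for all $k$, then $\cR_n\ge(1-o(1))P_n$.

(b) If $\kappa_j\ge\kappa$ for all $j$ and (A) holds, then $\cR_n\ge(1-o(1))S_n$.
\end{theorem}

The matching upper bound is the main result of the paper.

\begin{theorem}\label{th:upper}
There is a constant $C_*\ge1$, depending only on $\alpha$ and $(\lambda_k)$, with the following property. For every $\delta_0>0$ there are estimators $\hat f$, constructed without knowledge of $\Pi$, such that for all sufficiently large $n$:

(a) under \eqref{eq:marg} alone,
\[
\sup_{f\in\cB_R}\EE\|\hat f-f\|_\Pi^2\le(1+\delta_0)\max\{S_n,C_*P_n\};
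\]

(b) under \eqref{eq:marg}, (A) and (B),
\[
\sup_{f\in\cB_R}\EE\|\hat f-f\|_\Pi^2\le(1+\delta_0)\max\{S_n,P_n\}.
\]
\end{theorem}

With a common marginal, Theorems \ref{th:lower} and \ref{th:upper} give \eqref{eq:main} under (A) and (B), and \eqref{eq:free} in general. The value of $\eta$ does not enter the answer. When $S_n\ge C_*P_n$, which eventually holds if $q\ge p$, condition (A) alone suffices for \eqref{eq:main}.

The estimator in Theorem \ref{th:upper} uses $q$, $R$ and $\sigma$, and we make no claim that it can be computed efficiently. If only the rate matters, least squares is enough.

\begin{theorem}\label{th:lse}
Assume \eqref{eq:marg}, and let $\hat f$ minimize $\sum_i\{Y_i-g(X_i)\}^2$ over $g\in\cB_R$. There is a constant $C$, depending only on $q,R,\sigma,\kappa,\alpha$ and $(\lambda_k)$, such that for every $\beta>0$ and all sufficiently large $n$,
\[
\sup_{f\in\cB_R}\PP\big\{\|\hat f-f\|_\Pi^2+\|\hat f-f\|_n^2>C\rho_n\big\}\le d^{-\beta}.
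\]
\end{theorem}

Besides dropping two hypotheses of Yuan and Zhou, this replaces $\log d$ by $L$. The difference matters near the lower end of their range. For $q\ge p$ and $d\asymp n^{q/2}\log n$ the rate is $(\log\log n/n)^{1-q/2}$, so a lower bound with $\log d$ cannot hold there.

It is natural to ask whether (B) is an artifact of the proof. The next result shows that $o$ cannot be replaced by $O$ in (B), even under all the hypotheses of Yuan and Zhou. It also shows that one cannot in general take $C_*=1$.

\begin{proposition}\label{pr:example}
For every $\alpha>1/2$ and every $q<p$ sufficiently close to $p$, there are a kernel with uniformly bounded eigenfunctions and laws $\Pi$ with uniform marginals such that \eqref{eq:RE} and (A) hold with $\eta=2$, $\chi_n=O(n^{1/(2\alpha+1)})$, and $\liminf\cR_n/\rho_n>1$.
\end{proposition}

\section{Proofs}

After dividing $Y$ by $R^{1/q}$ we may take $R=1$. Functions in $\cB_1$ are then bounded by $1$. Constants $C$ do not depend on $n$, on $\Pi$, or on the auxiliary parameters $m,\delta,\gamma$, unless a subscript says so. The symbols $O$ and $o$ refer to $n\to\infty$ with these parameters fixed. Since $\log d=L+(q/2)\log n$, \eqref{eq:range} gives
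\begin{equation}\label{eq:log}
\log(dn)=o(nS_n).
\end{equation}
Define $N\asymp n^{1/(2\alpha+1)}$ by the first of the following identities; the second then follows from \eqref{eq:SP}:
\begin{equation}\label{eq:N}
\nu^2N^{2\alpha+1}=\frac{\Lambda(\alpha+1)(2\alpha+1)}\alpha,\qquad P_n=\frac\alpha{\alpha+1}\nu^2N .
\end{equation}

\subsection{Lower bounds}

\paragraph{The smooth term.}
Let $\psi_k$ be finitely many orthonormal functions in $L_2(\Pi)$. Draw $f=\sum_k\theta_k\psi_k$ with independent $\theta_k\sim N(0,\nu^2v_k)$. We claim that
\begin{equation}\label{eq:bayes}
\cR_n\ge\nu^2\sum_k\frac{v_k}{1+v_k}-C\Big(1+\nu^2\sum_kv_k\Big)\PP(f\notin\cB_1)^{1/2}.
\end{equation}
Discard the indices with $v_k=0$. Let $V=\operatorname{diag}(v_k)$, and let $\hat I$ be the empirical Gram matrix of the $\psi_k$. The Bayes risk is $\nu^2\EE\tr(V^{-1}+\hat I)^{-1}$. As $\EE\hat I=I$, Jensen's inequality bounds this below by the first term in \eqref{eq:bayes}. In the definition of $\cR_n$ we may restrict to estimators bounded by $1$. For these, the event $f\notin\cB_1$ contributes at most $\EE[(1+|\theta|)^2;f\notin\cB_1]$ to the average risk. Cauchy--Schwarz now gives \eqref{eq:bayes}.

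Take Pinsker's prior, with $\psi_k(x)=\varphi_{1k}(x_1)$ and $v_k=(1-\delta)\{(N/k)^\alpha-1\}_+$. Then $\|f\|_K^2\le\sum_k\theta_k^2/\lambda_k$. This is a weighted sum of independent $\chi_1^2$ variables. By \eqref{eq:N}, the weights are $O(1/N)$ and their sum tends to $1-\delta$. Bernstein's inequality gives $\PP(f\notin\cB_1)\le e^{-c_\delta N}$. Moreover $\nu^2\sum_kv_k=O(1)$, and
\[
\nu^2\sum_k\frac{v_k}{1+v_k}\ge(1-\delta)\nu^2\sum_{k\le N}\{1-(k/N)^\alpha\}=(1-\delta+o(1))P_n .
\]
Letting $\delta\downarrow0$ proves Theorem \ref{th:lower}(a).

\paragraph{The sparse term.}
We adapt the independent blocks prior of the sequence model; see Su and Cand\`es (2016). Fix $\delta\in(0,1)$, and take $\gamma>0$ so small that
\begin{equation}\label{eq:gap}
\sqrt{1-6\gamma}/(1-\delta)>1+6\gamma .
\end{equation}
Choose $h_j\in\BB$ with $\Var h_j(X^{(j)})=\kappa^2$. By (A), the covariance matrix $\Sigma$ of these $d$ variables has norm at most $\eta$. Each of its rows therefore has at most $\eta^2/(\gamma\kappa^2)^2$ entries exceeding $\gamma\kappa^2$ in modulus.

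The means of the $h_j(X^{(j)})$ lie in $[-1,1]$. Pigeonholing the means and then selecting greedily, we find a number $\mu$ and an index set $I$ with $|I|\asymp d$ such that
\[
|\EE h_j(X^{(j)})-\mu|\le\sqrt\gamma\,\kappa,\qquad|\Sigma_{jl}|\le\gamma\kappa^2\qquad(j\ne l\text{ in }I).
\]
Put
\[
a=(1-\delta)\nu\sqrt{2L}/\kappa,\qquad A=2(1-\delta)^2L,\qquad x_j=\frac a\sigma\big(h_j(X_i^{(j)})-\mu\big)_{i\le n}.
\]
By Hoeffding's inequality and $\log d=o(n)$, with probability tending to one,
\begin{equation}\label{eq:orth}
|\langle x_j,x_l\rangle-A\mathbf 1_{\{j=l\}}|\le3\gamma A\qquad\text{for all }j,l\in I.
\end{equation}

Let $s=\lfloor a^{-q}\rfloor$, and form $s$ disjoint blocks in $I$ of size $M=\lfloor|I|/s\rfloor$. Then $s\to\infty$ and $\log M\sim L$. Choose one index uniformly from each block, independently across blocks. Let $\theta\in\{0,1\}^d$ be the indicator of the chosen indices, and let $f=a\sum_j\theta_jh_j\in\cB_1$.

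Consider one block, and reveal the choices in all the others. Given the design, the data reduce to $y=x_j+Z$, where $j$ is the chosen index. The log-likelihood of an index $l$ is $\ell_l=\langle x_l,y\rangle-|x_l|^2/2$. Under \eqref{eq:orth},
\[
\ell_j\le\tfrac12(1+3\gamma)A+O_P(\sqrt L),\qquad
\max_l\ell_l\ge\max_l\langle x_l,Z\rangle-3\gamma A-\tfrac12(1+3\gamma)A .
\]
Also $|x_l-x_{l'}|^2\ge2A(1-6\gamma)$ for $l\ne l'$. The Sudakov--Fernique inequality and Gaussian concentration therefore give
\[
\max_l\langle x_l,Z\rangle\ge(1-o_P(1))\sqrt{2A(1-6\gamma)\log M}=(1-o_P(1))\frac{A\sqrt{1-6\gamma}}{1-\delta}.
\]
By \eqref{eq:gap}, $\max_l\ell_l-\ell_j\to\infty$ in probability. So the expected posterior probability of the true index tends to zero, uniformly over the blocks. This quantity equals the expected squared norm of the posterior mean of that block of $\theta$. By Jensen's inequality, hiding the other blocks can only decrease it. Hence $\hat\theta=\EE[\theta\mid\text{data}]$ satisfies $\EE|\hat\theta|^2=o(s)$.

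The blocks are independent, and each has a mean vector of squared norm $1/M$. Thus $\EE\theta^\top\Sigma\theta\ge\tr(\Sigma\operatorname{Cov}\theta)\ge s(\kappa^2-\eta/M)$. Since $\|g\|_\Pi^2\ge\Var g(X)$, the Bayes risk is at least
\[
a^2\EE(\theta-\hat\theta)^\top\Sigma(\theta-\hat\theta)
=a^2\big(\EE\theta^\top\Sigma\theta-\EE\hat\theta^\top\Sigma\hat\theta\big)\ge(1-o(1))a^2s\kappa^2 .
\]
The right side is asymptotic to $(1-\delta)^{2-q}S_n$. This proves Theorem \ref{th:lower}(b). \qed

\subsection{Upper bounds}

Let $\cE$ be the event of Lemma \ref{le:event}, with $\beta=1$ in the proof of Theorem \ref{th:upper}. Put
\[
\cF(u,b)=\Big\{\sum_jf_j:\ \sum_j\|f_j\|_K^q\le u,\ \max_j\|f_j\|_K\le b\Big\}.
\]
The set $[\cF(u,b)]_\sigma$ is contained in the sum of $T(u,b)$, formed with $F_j=\bar E_j$, and a segment of constant vectors of length $2/\nu$. Cutting the segment into unit pieces shows that its $\Gamma$ is $O(\log n)$. On $\cE$ we have $\|\bar E_j\|^2\le\kappa^2+\sqrt\omega$. Lemma \ref{le:lq}(ii) and \eqref{eq:log} thus give, on $\cE$,
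\begin{equation}\label{eq:key}
2\nu^2\Gamma([\cF(u,b)]_\sigma)\le(u+o(1))S_n+C\mathbf 1_{\{q<p\}}b^{p-q}\nu^{2-p}.
\end{equation}
Here $C$ does not depend on $\sigma$. The bound holds with any other fixed number in place of $\sigma$, if $\nu$ and $S_n$ are changed accordingly. Note that $\cB_1=\cF(1,1)$.

To prove Theorem \ref{th:upper} we cover $\cB_1$ by a small number of cells, estimate within each cell, and choose among the cells by validation.

\paragraph{Step 1. Covering by cells.}
Fix $\delta\in(0,1/2)$ and an integer $m$, and put $b=m^{-1/q}$ and $v=4mb$. Since $q<1$, $v\to0$ as $m\to\infty$, and we assume $v\le1$. Let $\mathcal N$ be a finite $b$-net of $\BB$ in the supremum norm.

A cell $\cC$ is specified by a set $J$ of $m$ indices and, for each $j\in J$, a function $h_j\in\mathcal N$ and a number $t_j\in\{1/m^2,2/m^2,\dots,1\}$, subject to $t:=\sum_{j\in J}t_j\le1+1/m$. Write
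\[
r_j=t_j^{1/q},\qquad u=\min\{1,\,1+1/m-t\}.
\]
The cell consists of all $\sum_jf_j$ such that $\sum_j\|f_j\|_K^q\le1$ and
\[
\|f_j\|_K\le r_j,\quad\|f_j-h_j\|_\infty\le b\quad(j\in J),\qquad
\max_{j\notin J}\|f_j\|_K\le b,\quad\sum_{j\notin J}\|f_j\|_K^q\le u .
\]
Empty cells are discarded.

Every $f\in\cB_1$ lies in a cell: let $J$ index its $m$ largest components, and round their $\|f_j\|_K^q$ up to the grid. There are at most $(dm^2|\mathcal N|)^m$ cells, and each is compact. Since $\sum_{j\notin J}\|f_j\|_K\le b^{1-q}=mb$, each has diameter at most $v$ in the supremum norm. All bounds below are uniform over cells.

\paragraph{Step 2. Reduction to a fixed design.}
Let $k=\lceil1/\delta\rceil$, and let $\cC_k$ be the set of averages of $k$ members of $\cC$. Condition on the design and use the loss $\|\cdot\|_n^2$. For any prior on $\cC$, the average of $k$ independent posterior draws lies in $\cC_k$. Its Bayes risk is $1+1/k$ times that of the posterior mean. By the minimax theorem there is a randomized estimator $\hat f_\cC\in\cC_k$ with
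\[
\sup_{f\in\cC}\EE\big[\|\hat f_\cC-f\|_n^2\mid X_1,\dots,X_n\big]\le(1+\delta)\nu^2\mm([\cC]_\sigma)+1/n .
\]
The risks of all decision rules are equicontinuous in $f$ and in the design. The slack $1/n$ therefore lets us replace $\cC$, $\cC_k$ and $\cX^{dn}$ by finite nets. So only the minimax theorem for finite parameter and action sets is needed, and $\hat f_\cC$ can be taken measurable. It does not involve $\Pi$.

For $f\in\cC$ we have $\hat f_\cC-f\in(2k)^{1/q}\cG$, where $\cG=\{g\in\cB_1:\|g\|_\infty\le v\}$. Apply Lemma \ref{le:norm} to $\cG$ with $\Psi(x)=x_+$. On $\cE$ use Lemma \ref{le:gauss}(iii) and \eqref{eq:key} at the noise level $\sigma'=4v/\delta$. Off $\cE$ use $\Omega\le|Z|^2/2$. For large $n$ this gives
\[
\EE\Xi\le2\delta\big\{2(\sigma'/\sigma)^{2-q}S_n+C(\sigma'/\sigma)^{2-p}\nu^{2-p}\big\}+O(1/n)\le C_\delta v\rho_n,
\]
because both exponents exceed $1$. Consequently
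\begin{equation}\label{eq:cell}
\sup_{f\in\cC}\EE\|\hat f_\cC-f\|_\Pi^2\le(1+\delta)^2\nu^2\EE\mm([\cC]_\sigma)+C_\delta v\rho_n+o(\rho_n).
\end{equation}
We always have $\nu^2\mm([\cC]_\sigma)\le1$, so $\cE^c$ contributes $o(\rho_n)$ to the right side.

\paragraph{Step 3. Arbitrary dependence.}
If $q\ge p$, Lemma \ref{le:gauss}(ii) and \eqref{eq:key}, applied to $\cB_1$, give
\begin{equation}\label{eq:easy}
\nu^2\EE\mm([\cC]_\sigma)\le(1+o(1))S_n .
\end{equation}
This suffices for both parts of the theorem.

Now let $q<p$, and put $\gamma=b^{(p-q)/2}<1$, which tends to zero as $m\to\infty$. We have
\[
[\cC]_\sigma\subset H+T,\qquad H=\nu^{-1}\sum_{j\in J}r_jE_j\BB,\qquad T=[\cF(u,b)]_\sigma .
\]
Since $r_j^p\le t_j$, Lemma \ref{le:lq}(i) and \eqref{eq:key} show that, on $\cE$,
\begin{equation}\label{eq:HT}
2\nu^2\Gamma(H)\le tC_*P_n+o(\rho_n),\qquad2\nu^2\Gamma(T)\le uS_n+C\gamma^2P_n+o(\rho_n),
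\end{equation}
where $C_*\ge1$ depends only on $\alpha$, $c_0$ and $\Lambda$. As $t+u\le1+1/m$, Lemma \ref{le:gauss} yields
\begin{equation}\label{eq:any}
\nu^2\EE\mm([\cC]_\sigma)\le\big(1+1/m+C\gamma^2+o(1)\big)\max\{S_n,C_*P_n\}.
\end{equation}

\paragraph{Step 4. The exact constant.}
Assume (A), (B) and $q<p$. We show that
\begin{equation}\label{eq:sharp}
\nu^2\EE\mm([\cC]_\sigma)\le\big(1+1/m+C\gamma^{\frac12-\frac1{4\alpha}}+o(1)\big)\rho_n .
\end{equation}
By \eqref{eq:any}, we need only consider those $n$ for which $S_n\le C_*P_n$. For these, \eqref{eq:log} and \eqref{eq:N} give
\begin{equation}\label{eq:omega}
N^{2\alpha}\omega=O\big(\log(dn)/N\big)=o(1).
\end{equation}

For $j\in J$ put $N_j=r_j^pN$ and $\mu_j=\Lambda N_j^{-2\alpha}$, so that $\sum_jN_j\le tN\le2N$. Define
\begin{equation}\label{eq:GB}
G=\sum_{j\in J}\mu_j^{-1}E_jE_j^*,\qquad
B=\nu^{-2}\sum_{j\in J}\mu_jr_j^2=\frac{\alpha}{(\alpha+1)(2\alpha+1)}\sum_{j\in J}N_j .
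\end{equation}
Every element of $H$ has the form $G^{1/2}x$ with $|x|^2\le B$.

Let $Q$ project onto the eigenvectors of $G$ with eigenvalue above $\gamma$. Let $D$ be its rank, and $Q^\perp=I-Q$. Remove from each $E_jE_j^*$ its top $k_j=\lceil N_j\gamma^{-1/(2\alpha)}\rceil$ eigendirections. The eigenvalues of $G$ beyond the first $\sum_jk_j$ sum to at most the trace of what remains of $G$. Hence, on $\cE$ and for large $n$,
\begin{equation}\label{eq:rank}
\gamma D+\tr(Q^\perp G)=\tr\min(G,\gamma)\le\sum_{j\in J}\Big\{\gamma k_j+\frac{c_0k_j^{1-2\alpha}+\omega}{\mu_j}\Big\}\le C\gamma^{1-\frac1{2\alpha}}N .
\end{equation}
Estimating the two projections separately shows that $\mm([\cC]_\sigma)\le\mm(Q[\cC]_\sigma)+\mm(Q^\perp[\cC]_\sigma)$. We bound the two terms in four parts, working on $\cE$ in the first three.

\emph{(i) The complement of the range of $Q$.}
By Cauchy--Schwarz, $w(Q^\perp H)\le\{B\tr(Q^\perp G)\}^{1/2}$. Lemma \ref{le:gauss}, \eqref{eq:HT} and \eqref{eq:rank} give
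\begin{equation}\label{eq:out}
\nu^2\mm(Q^\perp[\cC]_\sigma)\le\nu^2w(Q^\perp H)+2\nu^2\Gamma(T)\le uS_n+C\gamma^{\frac12-\frac1{4\alpha}}P_n+o(\rho_n).
\end{equation}

\emph{(ii) The set $QT$ has small complexity.}
For $h\in\cH$, duality and (A) give $\sum_l\|C_{lj}h\|_K^2\le\eta\Var h(X^{(j)})$. Summing over an orthonormal basis of $\cH$ yields $\sum_l\|C_{jl}\|_\HS^2\le\eta$. So the set
\[
I=\{l:\ \|C_{jl}\|_\HS^2>1/n\text{ for some }j\in J\}
\]
has at most $m\eta n\le n^2$ elements for large $n$. For $l\notin I$, the inequality $Q\preceq G/\gamma$ and \eqref{eq:omega} give
\[
\|Q\bar E_l\|^2\le\gamma^{-1}\sum_{j\in J}\mu_j^{-1}\|E_j^*\bar E_l\|_\HS^2=O(N^{2\alpha}\omega)=o(1).
\]

Apply Lemma \ref{le:lq}(ii) to two families of maps, padding each with zero maps. The first is $\{Q\bar E_l:l\in I\}$, with $n^2$ in place of $d$. Its leading term is $O((\log n/n)^{1-q/2})$, which is $o(P_n)$ because $q<p$. The second is $\{Q\bar E_l:l\notin I\}$. Here $\varkappa$ may be taken arbitrarily small, so the leading term is $o(S_n)$, hence $o(P_n)$. Adding the projected segment of constants, we obtain
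\begin{equation}\label{eq:QT}
\Gamma(QT)\le C\gamma^2N+o(N).
\end{equation}

\emph{(iii) The range of $Q$.}
We observe $y=g+h+z$, where $g\in QH$, $h\in QT$ and $z=QZ$. Let $A=(I-G^{-1/2})_+$ be Pinsker's filter, taken to be zero on the kernel of $G$, and let $\bar A=I-A$. Then $AQ=A$ and $\bar AG\bar A\preceq I$, so $|\bar Ag|^2\le B$.

Let $\hat h$ minimize $|\bar A(y-h')|$ over $h'\in QT$, and estimate $g+h$ by $Ay+\bar A\hat h$. With $\Delta=\bar A(\hat h-h)$, the error is $Az-\bar Ag+\Delta$. The definition of $\hat h$ implies $|\Delta|^2\le2\langle\Delta,\bar A(g+z)\rangle$. Therefore
\[
\EE_Z|\Delta|^2\le4(B+D),\qquad|Az-\bar Ag+\Delta|^2\le|Az-\bar Ag|^2+2\langle\Delta,z\rangle .
\]
Furthermore,
\[
2\langle\Delta,z\rangle\le\gamma|\Delta|^2+\frac2\gamma\,\Omega\big(\gamma\bar A(QT-h)\big).
\]
Take expectations and use Lemma \ref{le:gauss}, \eqref{eq:rank} and \eqref{eq:QT}. Since a Bayes risk never exceeds the maximal risk of an estimator,
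\begin{align}
\mm(Q[\cC]_\sigma)&\le\tr A^2+B+4\gamma(B+D)+4\Gamma(QT)/\gamma\nonumber\\
&\le\tr A^2+B+C\gamma^{1-\frac1{2\alpha}}N+o(N).\label{eq:in}
\end{align}

\emph{(iv) The variance of the filter.}
Let $\phi(x)=(1-x^{-1/2})_+^2$ and $\Phi(x)=(\mu_j^{-1/2}K(x_j,\cdot))_{j\in J}\in\cH^J$. The operator $\hat M=n^{-1}\sum_i\Phi(X_i)\otimes\Phi(X_i)$ has the same nonzero eigenvalues as $G$. Hence $\tr A^2=\tr\phi(\hat M)$.

Let $M=\EE\hat M$, let $M_0$ be its block diagonal part, and let $W=(I+M_0)^{-1/2}$. The eigenvalues of $M_0$ are $\lambda_{jk}/\mu_j$. We have $\|W\Phi(x)\|^2\le\sum_j\mu_j^{-1}=O(N^{2\alpha})$ and
\[
\EE\|W\Phi(X)\|^2=\sum_{j\in J}\sum_k\frac{\lambda_{jk}}{\mu_j+\lambda_{jk}}=O(N).
\]
Thus $\EE\|W(\hat M-M)W\|_\HS^2\le n^{-1}\EE\|W\Phi(X)\|^4=O(1)$.

In the eigenbasis of $M_0$, the nonzero entries of $W(M-M_0)W$ are the expectations appearing in (B), each multiplied by a factor in $[0,1]$. Its squared Hilbert--Schmidt norm is therefore at most $m^2\chi_n=o(N)$. It follows that $V=W(\hat M-M_0)W$ satisfies $\EE\|V\|_\HS^2=o(N)$.

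Fix $\zeta\in(0,1)$. At most $\|V\|_\HS^2/\zeta^2$ eigenvalues of $V$ exceed $\zeta$. So $\hat M=M_0+W^{-1}VW^{-1}$ is bounded above by $(1+\zeta)M_0+\zeta I$ plus a positive operator of at most that rank. The function $\phi$ is nondecreasing and bounded by $1$, and the min--max principle gives
\begin{align*}
\EE\tr A^2&\le\sum_{j\in J}\sum_k\phi\big((1+\zeta)\lambda_k/\mu_j+\zeta\big)+o(N)\\
&=\sum_{j\in J}N_j\int_0^\infty\phi\big((1+\zeta)x^{-2\alpha}+\zeta\big)\,dx+o(N).
\end{align*}
As $\zeta\downarrow0$ the integral tends to $\int_0^1(1-x^\alpha)^2dx=2\alpha^2/\{(\alpha+1)(2\alpha+1)\}$. Together with \eqref{eq:GB} and \eqref{eq:N}, this shows that
\[
\nu^2(\EE\tr A^2+B)\le\frac{\alpha\nu^2}{\alpha+1}\sum_{j\in J}N_j+o(P_n)\le(t+o(1))P_n .
\]
Add \eqref{eq:out} to $\nu^2$ times \eqref{eq:in} and take expectations. Since $tP_n+uS_n\le(1+1/m)\rho_n$, we obtain \eqref{eq:sharp}.

\paragraph{Step 5. Choosing the cell.}
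Compute all the $\hat f_\cC$ from the first $\lfloor(1-\delta)n\rfloor$ observations. The hypotheses remain valid at this sample size, and $S_n$ and $P_n$ grow by a factor of at most $(1+o(1))/(1-\delta)$. Let $\hat f$ be the candidate with the smallest squared error on the remaining observations.

Condition on the candidates, which are bounded by $1$. The variable $\xi_\cC=(Y-\hat f_\cC(X))^2-(Y-f(X))^2$ has mean $e_\cC=\|\hat f_\cC-f\|_\Pi^2$, and $\EE|\xi_\cC|^i\le i!\,C^ie_\cC$ for $i\ge2$. Let $\bar\xi_\cC$ be its average over the remaining observations. Bernstein's inequality, a union bound and \eqref{eq:log} give
\[
\EE\max_\cC\big(|\bar\xi_\cC-e_\cC|-\delta e_\cC/3\big)_+=O(\log d/n)=o(\rho_n).
\]
The chosen cell minimizes $\bar\xi_\cC$. Hence
\[
\EE\|\hat f-f\|_\Pi^2\le(1+\delta)\min_\cC\EE\|\hat f_\cC-f\|_\Pi^2+o(\rho_n).
\]
Averaging $\hat f$ over the auxiliary randomization does not increase its risk.

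Apply \eqref{eq:cell} to a cell containing $f$, and then \eqref{eq:easy}, \eqref{eq:any} or \eqref{eq:sharp}. Choosing first $\delta$ small and then $m$ large proves Theorem \ref{th:upper}. \qed

\paragraph{Least squares.}
We now prove Theorem \ref{th:lse}. Let $\cG=\{g\in\cB_2:\|g\|_\infty\le2\}$, which contains $\hat f-f$. Since $\cB_2=2^{1/q}\cB_1$, \eqref{eq:key} shows that, on $\cE$, $2\Gamma([\cG]_{\sigma'})\le C_1n\rho_n$ for both $\sigma'=2\sigma$ and $\sigma'=8$. Put $a=(C_1+1)n\rho_n$.

Let $Z=(\varepsilon_i/\sigma)_i$ and $x=((\hat f-f)(X_i)/\sigma)_i$. The definition of $\hat f$ gives $|x|^2\le2\langle Z,x\rangle$, so
\[
|x|^2/8\le\langle Z,x/2\rangle-|x/2|^2/2\le\Omega([\cG]_{2\sigma}).
\]
By Lemma \ref{le:gauss}(iii) and Markov's inequality, $\|\hat f-f\|_n^2\le8\sigma^2a/n$ outside an event of probability at most $e^{-n\rho_n}+\PP(\cE^c)$.

Next apply Lemma \ref{le:norm} with $\delta=1$, $v=2$ and $\Psi(y)=(y-a)_+\le e^{y-a}$. It gives
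\[
\PP\{n\Xi/128>a+1\}\le\EE\big(\Omega([\cG]_8)-a\big)_+\le e^{-n\rho_n}+\frac n2\PP(\cE^c).
\]
Outside the two exceptional events, $\|\hat f-f\|_\Pi^2\le2\|\hat f-f\|_n^2+\Xi\le C\rho_n$. By \eqref{eq:log} and Lemma \ref{le:event}, their total probability is at most $d^{-\beta}$ for large $n$. \qed

\section*{Appendix A -- Proof of Lemma \ref{le:gauss}}

Width is additive under Minkowski sums and invariant under translations. By the Sudakov--Fernique inequality, it does not increase under contractions. These facts give (i).

For (ii), let $y_t=t\theta+B_t$, where $B$ is a standard Brownian motion independent of $\theta$. The endpoint $y_t$ is sufficient for $\theta$ given the path up to time $t$. Put $\theta_t=\EE[\theta\mid y_t]$ and $e(t)=\EE|\theta-\theta_t|^2$, a nonincreasing function. We use two classical facts from filtering:
\begin{itemize}
\item the mutual information satisfies $2I(\theta;y_1)=\int_0^1e(t)\,dt$ (Duncan, 1970; Guo, Shamai and Verd\'u, 2005);
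\item the innovation $W_t=y_t-\int_0^t\theta_s\,ds$ is a standard Brownian motion (Liptser and Shiryaev, 1977, Theorem 7.12).
\end{itemize}
Since $W_1=B_1+\int_0^1(\theta-\theta_t)\,dt$, we have $\EE\langle\theta,W_1\rangle=\int_0^1e(t)\,dt$. If $\theta$ takes values in $U$, it follows that
\[
2I(\theta;y_1)=\EE\langle\theta,W_1\rangle\le w(U).
\]
Given a cover $\{U_a\}$ of $T$, label $\theta$ by the first set that contains it, and let $\pi_a$ be the probability of label $a$. Apply the last bound conditionally on the label. By the chain rule and Jensen's inequality,
\[
\tfrac12e(1)\le I(\theta;y_1)\le\sum_a\pi_a\Big\{\log\frac1{\pi_a}+\frac{w(U_a)}2\Big\}\le\log\sum_ae^{w(U_a)/2}.
\]

For (iii), Vitale (1996) proved that $\EE e^{\Omega(U)}\le e^{w(U)}$ for every nonempty compact $U$. Hence $\EE e^{\Omega(T)}\le\sum_ae^{w(U_a)}\le(\sum_ae^{w(U_a)/2})^2$. The first inequality in (iii) is Jensen's. \qed

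\section*{Appendix B -- Proof of Lemma \ref{le:event}}

First, $\|E_j\|_\HS^2=n^{-1}\sum_iK(X_i^{(j)},X_i^{(j)})\le1$. Let $Q_{jk}$ be the projection in $\cH$ orthogonal to the first $k$ population eigenvectors. By Ky Fan's principle, the squared singular values of $E_j$ beyond the $k$th sum to at most
\[
n^{-1}\sum_i\|Q_{jk}K(X_i^{(j)},\cdot)\|_K^2 .
\]
This is an average of independent variables in $[0,1]$ with mean $\sum_{i>k}\lambda_{ji}$. By Bernstein's inequality it is at most twice its mean plus $Cx/n$, with probability at least $1-e^{-x}$. Only $k<n$ need be considered.

An average of $n$ independent vectors of norm at most $1$ in a Hilbert space lies within $(1+\sqrt{2x})/\sqrt n$ of its mean with probability at least $1-e^{-x}$, by the bounded differences inequality. Apply this to $K(X^{(j)},\cdot)$ and to $K(X^{(j)},\cdot)\otimes K(X^{(l)},\cdot)$. It gives $\|E_j^*\bar E_l-C_{jl}\|_\HS\le3(1+\sqrt{2x})/\sqrt n$. A union bound with $x=(\beta+6)\log(dn)$ completes the proof. \qed

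\section*{Appendix C -- Proof of Lemma \ref{le:lq}}

(i) Let $k_0$ be the smallest positive integer with $k_0^{1-2\alpha}\le\omega$. For $2\le i\le k_0$, the tail bound at $\lfloor i/2\rfloor$ gives $a_i\le Ci^{-2\alpha}$. This also holds for $i=1$. Let $k=\lceil x^p\rceil$, so that $x\le k^{\alpha+1/2}$, and let $k'=\min(k,k_0)$.

The ellipsoid $xF_j\BB$ lies in the sum of its projections on the first $k'$ axes and on the remaining axes. The second projection has width at most
\[
x\{c_0k^{1-2\alpha}+(c_0+1)\omega\}^{1/2}\le C(k+x\sqrt\omega).
\]
The first lies in an ellipsoid with semi-axes $C\sqrt k(k/i)^\alpha\ge\sqrt k$, $i\le k'$. By comparison of volumes, this is covered by at most $\prod_{i\le k}3C(k/i)^\alpha\le e^{C'k}$ balls of radius $\sqrt k$ and dimension at most $k$. Each such ball has width at most $k$. This proves (i).

(ii) Put $\tau=\nu\sqrt{2L}/\varkappa$, $s=\tau^{-q}$ and $\ell=\log(d/s)$. By \eqref{eq:range}, $s\to\infty$ and $\ell\sim L$. Note also that $2\nu^2sL=\varkappa^q(2\nu^2L)^{1-q/2}$.

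Attach a pattern to each admissible $(h_j)$. It consists of the set $I=\{j:\|h_j\|_K>\tau\}$ and the integers $k_j\ge1$, $j\in I$, determined by $2^{k_j-1}\tau<\|h_j\|_K\le2^{k_j}\tau$. Since $\sum_{j\in I}2^{q(k_j-1)}\le us$, we have $k:=|I|\le us$ and $\sum_{j\in I}k_j\le C_qs$. There are at most $2^{C_qs}$ finite lists of positive integers with such a sum. A list of length $k$ can be placed on the indices in $\binom dk\le(d/s)^k(1+s/d)^d\le e^{k\ell+s}$ ways.

The points of $T(u,b)$ with a given pattern lie in $\sum_{j\in I}x_jF_j\BB+U_k$, where $x_j=2^{k_j}\tau/\nu$ and
\[
U_k=\Big\{\nu^{-1}\sum_jF_jh_j:\ \max_j\|h_j\|_K\le\tau,\ \sum_j\|h_j\|_K\le\tau(us-k)\Big\}.
\]
Indeed, $\sum_{j\notin I}\|h_j\|_K\le\tau^{1-q}(u-k\tau^q)$.

Consider the large components first. We have $\tau/\nu\le x_j\le2b/\nu$, $\sum_jx_j^q\le(2/\nu)^q$ and $\sum_jx_j\le2/\nu$. If $q<p$, then $\sum_jx_j^p\le2b^{p-q}\nu^{-p}$. If $q\ge p$, then $\sum_jx_j^p\le2s(\tau/\nu)^p=o(sL)$. By (i),
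\[
\Gamma\Big(\sum_{j\in I}x_jF_j\BB\Big)\le C\mathbf 1_{\{q<p\}}b^{p-q}\nu^{-p}+C\sqrt\omega/\nu+o(sL).
\]

For the small components, let $\varkappa_n=\max_j\|F_j\|\le1$ and $z_j=\|F_j^*Z\|_K$. Each $z_j$ has mean at most $1$ and is $\varkappa_n$-Lipschitz in $Z$. With $y=1+\varkappa_n\sqrt{2\ell}$, Gaussian concentration gives $\EE(z_j-y)_+\le2e^{-\ell}=2s/d$. For the $(h_j)$ that define $U_k$,
\[
\sum_j\|h_j\|_Kz_j\le y\tau(us-k)+\tau\sum_j(z_j-y)_+ .
\]
Therefore
\[
\Gamma(U_k)\le\frac{w(U_k)}2\le\frac\tau{2\nu}\{y(us-k)+2s\}\le(us-k)L+o(sL).
\]

Finally sum $e^\Gamma$ over the patterns. The cost $k\ell$ of placing the large components and the cost $(us-k)L$ of the small ones add up to $usL+o(sL)$ for every $k$. Hence
\[
\Gamma(T(u,b))\le(u+o(1))sL+C\mathbf 1_{\{q<p\}}b^{p-q}\nu^{-p}+C\sqrt\omega/\nu ,
\]
which is (ii). \qed

\section*{Appendix D -- Proof of Lemma \ref{le:norm}}

Write $g_i=g(X_i)$, and let $g_i'$ be the values on an independent copy of the design. By Jensen's inequality we may replace $n\|g\|_\Pi^2$ by $\sum_ig_i'^2$. Now
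\[
g_i'^2-(1+\delta)g_i^2=(1+\delta/2)(g_i'^2-g_i^2)-(\delta/2)(g_i'^2+g_i^2).
\]
Exchanging $X_i$ with its copy introduces independent random signs $\xi_i$ in the first term. Separating the two samples by convexity, we get, for every convex nondecreasing $\Psi\ge0$,
\[
\EE\Psi(n\Xi)\le\EE\Psi\Big(\sup_g\sum_i\{(2+\delta)\xi_ig_i^2-\delta g_i^2\}\Big).
\]

We use the one-coordinate contraction inequality from the proof of Theorem 4.12 in Ledoux and Talagrand (1991). It states that, for bounded $T\subset\RR^2$ and $c$-Lipschitz $\psi$ with $\psi(0)=0$,
\[
\EE\Psi\Big(\sup_{t\in T}\{t_1+\xi\psi(t_2)\}\Big)\le\EE\Psi\Big(\sup_{t\in T}\{t_1+c\,\xi t_2\}\Big).
\]
Apply it to each coordinate in turn, with $\psi(x)=(2+\delta)x^2$ on $[-v,v]$ and $c=8v\sqrt{2/\pi}\ge6v$. Taking $\xi_i=\operatorname{sign}Z_i$, we have $c\,\xi_i=\EE[8vZ_i\mid\xi_i]$. Jensen's inequality then bounds $\EE\Psi(n\Xi)$ by
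\[
\EE\Psi\Big(\sup_g\sum_i\{8vZ_ig_i-\delta g_i^2\}\Big)=\EE\Psi\big(2\delta\sigma'^2\,\Omega([\cG]_{\sigma'})\big).
\]
Rescaling the argument of $\Psi$ gives the lemma. \qed

\section*{Appendix E -- Proof of Proposition \ref{pr:example}}

Take $R=1$, $d=n$ and $\cX=[0,1]$, so that $\rho_n=P_n$ for large $n$. Let $K(x,y)=2c\sum_{k\ge1}k^{-2\alpha}\cos2\pi k(x-y)$, with $c$ chosen to make $K(x,x)=1$. Under the uniform law each eigenvalue $ck^{-2\alpha}$ is double, so $\Lambda=4^\alpha c$.

Fix a small $\gamma\in(0,1/4)$. Let $k_*\asymp N$ be an integer to be chosen, let $M=\lfloor\gamma k_*\rfloor$, and let $F_M(x)=\sum_{|k|<M}(1-|k|/M)e^{2\pi ikx}\ge0$ be the Fej\'er kernel. Let $X^{(1)},X^{(3)},\dots,X^{(d)}$ be independent and uniform. Put $X^{(2)}=X^{(1)}+U$ modulo $1$, where $U$ is independent of them with density
\[
\tfrac12+\tfrac12F_M(x)(1+\cos2\pi k_*x).
\]
For $k\ge1$ the Fourier coefficients of this density are
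\[
\varrho_k=\tfrac12(1-k/M)_++\tfrac14(1-|k-k_*|/M)_+\in[0,\tfrac12].
\]
Hence \eqref{eq:RE} and (A) hold with $\eta=2$, and $\chi_n=2\sum_k\varrho_k^2=O(N)$.

As $\varphi$ runs over the functions $\sqrt2\cos2\pi kx$ and $\sqrt2\sin2\pi kx$, the functions
\[
\{\varphi(x_1)\pm\varphi(x_2)\}/\sqrt{2(1\pm\varrho_k)}
\]
are orthonormal in $L_2(\Pi)$. Use them in \eqref{eq:bayes} with prior variances $\nu^2v_k^\pm$, where
\[
v_k^\pm=(1\pm\varrho_k)\{(k_*/k)^\alpha-1\}\quad(k\le k_*),\qquad v_k^+=1/16\quad(k_*<k\le k_*+M/2),
\]
and all other $v_k^\pm$ vanish. On the second range $\varrho_k\ge1/8$. The two components of $f$ therefore satisfy
\[
\EE\|f_1\|_K^2=\EE\|f_2\|_K^2\le\frac{2\nu^2k_*^{2\alpha+1}}c\Big\{\frac\alpha{(\alpha+1)(2\alpha+1)}+\frac{\gamma(1+\gamma)^{2\alpha}}{72}+o(1)\Big\}.
\]
Choose $k_*$ so that the right side tends to $(1-\gamma^2)2^{-2/q}$. As in Section 4.1, $\PP(f\notin\cB_1)$ is then exponentially small in $N$. By \eqref{eq:N},
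\[
\lim_n\frac{2k_*}N=2^{-p/q}\Big\{1-\frac{\alpha+1}\alpha\cdot\frac\gamma{72}+O(\gamma^2)\Big\}\qquad\text{as }\gamma\downarrow0 .
\]

For $k\le k_*$, the factors $1\pm\varrho_k$ change $v_k^\pm/(1+v_k^\pm)$ by at most $C\gamma^\alpha$ when $k<M$, by at most $C\gamma$ when $k>k_*-M$, and not at all otherwise. Since $\alpha>1/2$, \eqref{eq:bayes} gives
\[
\cR_n\ge4\nu^2k_*\Big\{\frac\alpha{\alpha+1}+\frac\gamma{68}-C\gamma^{3/2}-o(1)\Big\},
\]
where $C$ depends only on $\alpha$. Consequently
\[
\liminf_n\frac{\cR_n}{P_n}\ge2^{1-p/q}\Big\{1+\frac{\alpha+1}\alpha\Big(\frac1{68}-\frac1{72}\Big)\gamma-C\gamma^{3/2}\Big\}.
\]
Fix $\gamma$, depending only on $\alpha$, so that the expression in braces exceeds $1$. The right side then exceeds $1$ for all $q$ close enough to $p$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Donoho, D. and Johnstone, I. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. \emph{Probab. Theory Related Fields} 99.
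\item Duncan, T. (1970). On the calculation of mutual information. \emph{SIAM J. Appl. Math.} 19.
\item Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.
\item Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. \emph{Ann. Statist.} 49.
\item Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.
\item Guo, Y., Ghosh, S., Weng, H. and Maleki, A. (2024). A note on the minimax risk of sparse linear regression. arXiv:2405.05344.
\item Horowitz, J., Klemel\"a, J. and Mammen, E. (2006). Optimal estimation in additive regression models. \emph{Bernoulli} 12.
\item Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. \emph{Ann. Statist.} 38.
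\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}.
\item Liptser, R. and Shiryaev, A. (1977). \emph{Statistics of Random Processes I}. Springer.
\item Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive modeling. \emph{Ann. Statist.} 37.
\item Mourtada, J. (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv preprint.
\item Pinsker, M. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} 16.
\item Raskutti, G., Wainwright, M. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13.
\item Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{Ann. Statist.} 44.
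\item Suzuki, T. (2012). PAC-Bayesian bound for Gaussian process regression and multiple kernel additive model. \emph{COLT}.
\item Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression with high-dimensional data. \emph{Ann. Statist.} 47.
\item Vitale, R. (1996). The Wills functional and Gaussian processes. \emph{Ann. Probab.} 24.
\item Wang, Z., Paterlini, S., Gao, F. and Yang, Y. (2014). Adaptive minimax regression estimation over sparse $\ell_q$-hulls. \emph{J. Mach. Learn. Res.} 15.
\item Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27.
\item Yuan, M. and Zhou, D.-X. (2016). Minimax optimal rates of estimation in high dimensional additive models. \emph{Ann. Statist.} 44. Comparisons in the text refer to arXiv:1503.02817.
\item Zadik, I. (2026). A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321.
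\end{list}

\end{document}
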